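\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\cO{\mathcal O}
\newcommand\cH{\mathcal H}
\newcommand\cC{\mathcal C}
\newcommand\cY{\mathcal Y}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cU{\mathcal U}
\newcommand\wt{\widetilde}
\newcommand\ip{\,\lrcorner\,}
\newcommand\take{\smallsetminus}
\newcommand\se{\sqrt e\,(\underline E,s)}
\DeclareMathOperator\length{length}
\DeclareMathOperator\Ann{Ann}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\rk{rank}

\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}

\title[Simple zeros and the orthogonal Hopf index]{Simple zeros of isotropic sections and the refined orthogonal Hopf index}
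\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
\noindent Every isolated zero of a holomorphic isotropic section of a rank $2n$ orthogonal bundle over $\C^n$ can be deformed to simple zeros if and only if $n\le3$. This answers a question of Kool, Oh, Rennemo and Thomas. For all $n$ we also refine their formulae for the index of the zero to formulae for its whole homotopy class. The index is bounded by the length of the zero when $n\le3$, but by no multiple of the length in general.
\end{abstract}
\maketitle

Fix an oriented complex quadratic space $(E,q)$ of dimension $2n\ge4$, and a holomorphic germ $s\colon(\C^n,0)\to(E,0)$ with $q(s,s)=0$ and an isolated zero. The localised square root Euler class \cite{EG,BJ,OT} attaches an integer $\se$ to this zero. Such integers are the contributions of isolated points to DT$^4$ invariants.

Kool, Oh, Rennemo and Thomas \cite{KORT} compute $\se$ in eight ways. One is to deform $s$, holomorphically and isotropically, until its zeros are simple, and then count them with signs. That formula assumes the deformation exists. They construct it for $n=2$ and leave the question open for $n>2$, where there is no topological obstruction. Their first undecided case is
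\begin{equation}\label{ver}
s=(x^2,y^2,z^2,xy,xz,yz),\qquad q=X_1X_2+X_1X_3+X_2X_3-X_4^2-X_5^2-X_6^2.
\end{equation}

We settle the question for every $n$. The deformation always exists when $n=3$. For each $n\ge4$ there are multiple zeros which \emph{no deformation can split or shorten}.

Our positive results come from a curve $C\subset\C^n$, the preimage under $s$ of a general maximal isotropic subspace. It carries a natural 1-form. This form also computes the $\Z/2$ in the homotopy class of $s$, which $\se$ does not see. We first recall what we need from \cite{KORT}, then state the results.

\section{Orthogonal Hopf index}
We use the following notation.
\begin{itemize}
\item $R=\C\{x_1,\dots,x_n\}$, and $s\in E\otimes R$ is isotropic with zero scheme $Z(s)$ supported at the origin.
\item $X\subset E$ is the manifold of nonzero isotropic vectors and $Q=X/\C^*$.
\item $[s]\in\pi_{2n-1}(X)=\pi_{2n-1}(Q)$ is the class of $s$ on a small sphere.
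\item $\Lambda_\pm$ are positive and negative maximal isotropic subspaces, and $\lambda_\pm$ is the class $[s]$ of a linear isomorphism $s\colon\C^n\to\Lambda_\pm$.
\item $M=M^+\oplus M^-$ is the spinor module. The 2-periodic complex $(M\otimes R,\,s\,\cdot)$ has cohomology $\cH^\pm$, of length $h^\pm$.
\item A \emph{deformation} of $s$ is an isotropic $s_t\in E\otimes R\{t\}$ with $s_0=s$. We always take $t$ small and consider only zeros near the origin.
\item A zero is \emph{simple} if the derivative is injective there. Its sign is that of the image of the derivative.
\end{itemize}
The winding number of the real part is a homomorphism $\deg\colon\pi_{2n-1}(X)\to\Z$ with $\deg\lambda_\pm=\pm1$. For $n\ge3$ its kernel is $\Z/2$ \cite[Section 5]{KORT}. Formulae (OH1) and (OH7) of \cite{KORT} say that
\begin{equation}\label{known}
\se\ =\ \deg[s]\ =\ h^+-h^-.
\end{equation}
Their length formula (OH3) requires $s$ to lie in a maximal isotropic subbundle, and their count (OH4) requires a deformation to simple zeros. Their refined formulae, which compute $[s]$ itself, are for $n=2$.

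\section{Refinement for all $n$}
Split $E=\Lambda\oplus\Lambda^*$ into maximal isotropic subspaces with $\Lambda$ positive, and write $s=(\sigma,\tau)$, so $\sum\sigma_i\tau_i=0$. Call the splitting \emph{general} if $s$ is transverse to $\Lambda^*\take0\subset X$ on a punctured neighbourhood of $0$. As $SO(E)$ is transitive on $X$, almost every splitting is general, and we fix one.

Then $Z(\sigma)\take0$ is a smooth curve. Its closure is a reduced curve germ $C$, possibly empty, with ideal $I_C$ and delta invariant $\delta(C)$. We say $C$ is \emph{smoothable} if it is empty or has a flat one-parameter deformation with smooth fibres for $t\ne0$.

In a general basis of $\Lambda$ the sequence $\sigma_1,\dots,\sigma_{n-1}$ is regular and $\tau_n\ne0$ on $C\take0$. The Poincar\'e residue
\begin{equation}\label{eta}
\eta\ =\ \tau_n\,\frac{dx_1\wedge\dots\wedge dx_n}{d\sigma_1\wedge\dots\wedge d\sigma_{n-1}}
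\end{equation}
is a meromorphic 1-form on $C$. Let $\ord_j\eta$ be its order on the normalisation of the $j$th branch.

\begin{thm*}\leavevmode
\begin{enumerate}
\item Every $s$ can be deformed to simple zeros if and only if $n\le3$. For each $n\ge4$ there is an $s$ such that, in every deformation, $Z(s_t)$ is a single point of constant length at least $2$.
\item Statements \eqref{GH2}--\eqref{GH5} below hold for all $n\ge2$.
\item If $n\le3$ then $|\se|\le h^++h^-\le\length Z(s)$. For each $n\ge8$ there is an $s$ with $\se=160$ and $\length Z(s)=155$. The ratio $\se/\length Z(s)$ is unbounded as $n$ varies.
\end{enumerate}
\end{thm*}

\noindent The labels match those of the formulae in \cite{KORT} that they strengthen.\medskip

\noindent\textbf{Homotopy class.} In $\pi_{2n-1}(Q)$,
\begin{equation}\label{GH2}\tag{\textbf{GH2}}
[s]\ =\ h^+\lambda_++h^-\lambda_-.
\end{equation}
\textbf{Lengths.} With no assumption about isotropic subbundles,
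\begin{equation}\label{GH3}\tag{\textbf{GH3}}
h^+=\length\big(I_C/(\sigma)\big),\qquad h^-=2\delta(C)+\sum\nolimits_j\ord_j\eta.
\end{equation}
\textbf{Simple zeros.} If $s$ deforms to $P$ positive and $N$ negative simple zeros then
\begin{equation}\label{GH4}\tag{\textbf{GH4}}
(P,N)=(h^+-2k,\ h^--2k)\quad\text{for an integer }k\ge0.
\end{equation}
Such a deformation with $k=0$ exists if and only if $C$ is smoothable.\smallskip

\noindent\textbf{Homogeneous case.} Let $s$ have degree $d$, inducing $\underline s\colon\PP^{n-1}\to Q$, and put $d_\pm=\int\underline s^*[\PP(\Lambda_\pm)]$. Then, modulo $2$,
\begin{equation}\label{GH5}\tag{\textbf{GH5}}
h^-\equiv d_+\quad(n\text{ even}),\qquad h^-\equiv d\,d_-\quad(n\text{ odd}).
\end{equation}

The sections in part (1) are found by counting dimensions and are not explicit. Those in part (3) are constructed directly, and cannot be deformed to simple zeros either. We do not know whether $|\se|\le\length Z(s)$ for $4\le n\le7$.

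\setcounter{tocdepth}{1}
\tableofcontents

\section{Koszul homology}
Here we prove \eqref{GH3}. The identification of Koszul homology with a dualising module is standard in linkage \cite{PS}, and the module $I_C/(\sigma)$ was studied by van Straten and Warmt \cite{vSW}.

We identify $M^+$ and $M^-$ with the even and odd parts of $\bigwedge^\bullet\Lambda^*$, so that $s$ acts by $\sigma\ip+\tau\wedge$.

\begin{lem}\label{red}
Let $(\sigma,\tau)$ be isotropic over a regular local ring $S$, with $\sigma_1,\dots,\sigma_{n-1}$ a regular sequence. Taking annihilators in $\cO_Y=S/(\sigma_1,\dots,\sigma_{n-1})$,
$$
\cH^+\cong\Ann(\tau_n)/(\sigma_n),\qquad\cH^-\cong\Ann(\sigma_n)/(\tau_n).
$$
The first isomorphism takes an even cycle to its component in $\bigwedge^0$.
\end{lem}

\begin{proof}
The Koszul complex of $\sigma$ is quasi-isomorphic to $\sigma_n\colon\cO_Y\to\cO_Y$. So its only homology groups are $H_0=\cO_Y/(\sigma_n)$ and $H_1=\Ann(\sigma_n)$, where a syzygy corresponds to its last component. In the spectral sequence of the double complex with differentials $\sigma\ip$ and $\tau\wedge$, the only further differential is $\tau_n\colon H_0\to H_1$.
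\end{proof}

At a simple zero, split $E$ with $\Lambda$ the image of the derivative. Then $\sigma$ is a system of coordinates, so $(h^+,h^-)$ is $(1,0)$ or $(0,1)$ according to the sign. A syzygy of a regular sequence has entries in the ideal of that sequence. So $Z(s)=Z(\sigma)$ for this section and all nearby isotropic ones, and simple zeros persist, with their signs, under deformation.

Now return to a general splitting. Since $I_C/(\sigma)$ has finite length and $\cO_Y$ has depth one,
\begin{equation}\label{omega}
H_1=\Ann(\sigma_n)=\Ann(I_C)=\Hom(\cO_C,\cO_Y)\cong\omega_C.
\end{equation}
The last map multiplies by the residue form generating $\omega_Y$. It depends only on $\sigma$, and takes $\tau_n$ to $\eta$. As $\eta$ is nonzero on every branch, Lemma \ref{red} gives
\begin{equation}\label{HH}
\cH^+\cong I_C/(\sigma),\qquad\cH^-\cong\omega_C/\cO_C\,\eta.
\end{equation}
Let $\wt C$ be the normalisation. Both $\omega_C/\omega_{\wt C}$ and $\cO_{\wt C}\,\eta/\cO_C\,\eta$ have length $\delta(C)$. The relative length of $\cO_{\wt C}\,\eta$ in $\omega_{\wt C}$ is $\sum\ord_j\eta$. Adding these proves \eqref{GH3}.

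\section{Homotopy groups}
Next we prove \eqref{GH2} and \eqref{GH5}, using the Pontryagin--Thom construction.

The normal space to the closed submanifold $\Lambda^*\take0\subset X$ at $\tau$ is $\nu=\ker(\tau\colon\Lambda\to\C)$. It is stably framed by $\nu\oplus\underline\C\cong\underline\Lambda$. The transverse preimage of $\Lambda^*\take0$ under a map $S^{2n-1}\to X$ is therefore a stably framed closed 1-manifold. Its bordism class defines a homomorphism
$$
\beta\colon\pi_{2n-1}(X)\longrightarrow\Omega_1^{\mathrm{fr}}=\Z/2.
$$

\begin{prop}\label{beta}
$\beta[s]\equiv h^-\pmod2$.
\end{prop}

\begin{proof}
On a small sphere the preimage is the link $L$ of $C$. It has one circle for each branch, and $T_L\oplus\underline\R=T_C|_L$. Its stable tangential framing is the complex isomorphism $T_C|_L\oplus\underline\Lambda\cong\underline\C^{n+1}$ given by splitting the exact sequence
$$
0\longrightarrow T_C\longrightarrow\underline\C^n\xrightarrow{\ d\sigma\ }\underline\Lambda\xrightarrow{\ \tau\ }\underline\C\longrightarrow0
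$$
over $L$. The determinant of this isomorphism is $\pm\eta$.

Let $u$ be a coordinate on the normalisation of the $j$th branch. The framing $du\oplus\mathrm{id}$ extends over a disc, so it bounds. Our framing differs from it by a loop in $GL(n+1,\C)$ whose determinant has winding number $\ord_j\eta$. The map $\pi_1(U)\to\pi_1(SO)$ is reduction mod $2$, so this circle represents $\ord_j\eta\in\Z/2$. Now sum over $j$ and use \eqref{GH3}.
\end{proof}

In particular $\beta(\lambda_+)=0$ and $\beta(\lambda_-)=1$. So $\beta$ is nonzero on $\lambda_++\lambda_-\in\ker(\deg)$, and $(\deg,\beta)$ is injective for $n\ge3$. It kills $[s]-h^+\lambda_+-h^-\lambda_-$ by \eqref{known} and Proposition \ref{beta}. This proves \eqref{GH2} for $n\ge3$. The case $n=2$ is (RH2) and (RH7) of \cite{KORT}.

Suppose $s$ is homogeneous of degree $d$. Since $\Lambda^*$ has sign $(-1)^n$, the curve $C$ consists of $d_+$ lines for $n$ even and $d_-$ lines for $n$ odd. By \eqref{eta} the order of $\eta$ on each is $n-1-(n-2)d$. So \eqref{GH3} gives \eqref{GH5}.

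\section{Deforming to simple zeros}
We now prove \eqref{GH4} and the assertions about $n\le3$.

Suppose $s_t$ is a deformation to $P$ positive and $N$ negative simple zeros. Let $\cH^\pm_S$ be the cohomology of its Clifford complex over $S=R\{t\}$. These modules are finite over $\C\{t\}$, and there are exact sequences
$$
0\longrightarrow\cH_S^\pm/t\longrightarrow\cH^\pm\longrightarrow\ker\big(t\colon\cH_S^\mp\to\cH_S^\mp\big)\longrightarrow0.
$$
The same sequences at nearby values of $t$ show that $\cH_S^+$ and $\cH_S^-$ have ranks $P$ and $N$. Hence $P\le h^+$ and $N\le h^-$, and
\begin{equation}\label{onto}
\cH^+_S\longrightarrow\cH^+\ \text{ is onto if }P=h^+.
\end{equation}
Applying $\deg$ and $\beta$ to $[s]=P\lambda_++N\lambda_-$ gives $P-N=h^+-h^-$ and $N\equiv h^-$ mod $2$. This is the formula in \eqref{GH4}.

\begin{prop}\label{smooth}
The section $s$ deforms to $h^+$ positive and $h^-$ negative simple zeros if and only if $C$ is smoothable.
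\end{prop}

\begin{proof}
Let $\cC\subset\C^n\times\C_t$ be a smoothing, with ideal $(g_1,\dots,g_r)$. (If $C$ is empty take the unit ideal.) Lift $\sigma_i\in I_C$ to $\hat\sigma_i$ in this ideal, introduce parameters $a_{ij}$, and set
$$
\wt\sigma_i=\hat\sigma_i+\sum\nolimits_ja_{ij}\,g_j.
$$
Then $\wt\sigma_1,\dots,\wt\sigma_{n-1}$ cut out a flat family $\cY$ of complete intersection curves, containing the pullback of $\cC$. The annihilator of $(g_1,\dots,g_r)$ in $\cO_\cY$ is the canonical module $\omega$ of this Cohen--Macaulay pullback. It is flat over the parameters and restricts to the canonical module of each fibre \cite[Section 3.3]{BH}.

By \eqref{omega} we can therefore lift $\tau_n$ to a function $\hat\tau_n$ whose class lies in $\omega$. Let the functions $w_k$ generate $\omega$, introduce parameters $b_k$, and set
$$
\wt\tau_n=\hat\tau_n+\sum\nolimits_kb_k\,w_k.
$$
Since $\wt\sigma_n\wt\tau_n$ vanishes on $\cY$ there are $\wt\tau_1,\dots,\wt\tau_{n-1}$ with $\sum\wt\sigma_i\wt\tau_i=0$. At $(t,a,b)=0$ they differ from $\tau_1,\dots,\tau_{n-1}$ by a syzygy of the regular sequence $\sigma_1,\dots,\sigma_{n-1}$. This is a Koszul syzygy, so it lifts and can be subtracted. We get an isotropic family $\wt s=(\wt\sigma,\wt\tau)$ through $s$.

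Fix a small $t\ne0$. Off $C_t$ some $g_j$ is nonzero. So by Sard's theorem, for almost all $a$, the zeros of $\wt\sigma$ off $C_t$ are nondegenerate. They are positive simple zeros of $\wt s$.

At a point of $C_t$, the $d\wt\sigma_i$ range with $a$ over all $n$-tuples in the $(n-1)$-dimensional conormal space. The tuples which fail to span have codimension $2$. So for almost all $a$ the $\wt\sigma_i$ generate the ideal of $C_t$ at each of its points. Their first Koszul homology $\omega_{C_t}$ is then the line subbundle
$$
\ker\big(d\wt\sigma\colon\cO_{C_t}^{\,n}\longrightarrow N^*_{C_t}\big),
$$
and along $C_t$ the zero scheme of $\wt s$ is that of $\wt\tau_n$ as a section of $\omega_{C_t}$. Since the $w_k$ generate, this is reduced for almost all $b$. These simple zeros are negative by \eqref{HH}. The map $\wt\tau_n\colon\cO_\cC\to\omega$ is injective on the central fibre, so its cokernel is flat over the parameters, of rank $h^-$. Thus $N=h^-$, and so $P=h^+$.

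The family of zero schemes is finite over the parameter space. So the parameters at which $\wt s$ has a non-simple zero form an analytic subset, which we have shown is proper. On its connected complement $P$ and $N$ are constant. A general line through the origin gives the deformation.\smallskip

Conversely, suppose $s_t=(\sigma_t,\tau_t)$ has simple zeros with $P=h^+$. We first arrange that
\begin{equation}\label{rank}
\rk d\sigma_t\ge n-1\ \text{ on }Z(\sigma_t)\text{ for }t\ne0.
\end{equation}
For fixed $t\ne0$ this holds for $gs_t$ for almost all $g\in SO(E)$. Away from $Z(s_t)$ it is transversality. At a simple zero it holds because two general maximal isotropic subspaces meet in dimension at most $1$. The set of $(x,t,g)$ where it fails is analytic, and meets the fibre over $(0,\mathrm{id})$ at most in the origin. Its image is thus a proper analytic germ. Replacing $s_t$ by $g(t)s_t$ for a general arc through $\mathrm{id}$ gives \eqref{rank}.

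Apply Lemma \ref{red} to $s_t$ over $S$, with complete intersection surface $\cY$, and define
$$
\cO_\cC\ =\ \big(S/(\sigma_t)\big)\big/\cH^+_S\ \cong\ \tau_{t,n}\,\cO_\cY\ \subset\ \cO_\cY.
$$
The inclusion shows that $\cC$ is flat over $t$ and of pure dimension $2$ (or empty). Its central fibre is $C$ by \eqref{HH} and \eqref{onto}. Over $t\ne0$ it lies locally, by \eqref{rank}, in a surface which is smooth over the $t$-line. Having dimension $2$, it locally equals that surface. So $\cC$ is a smoothing.
\end{proof}

Every reduced curve germ in $\C^2$ or $\C^3$ is smoothable; for space curves this is Schaps' theorem \cite{Sch}. So for $n\le3$ every $s$ deforms to $h^++h^-$ simple zeros. Upper semicontinuity of length then gives $h^++h^-\le\length Z(s)$.

\begin{ex}
The section \eqref{ver} has index $\pm4$ and length $4$ \cite[Section 4]{KORT}. It therefore deforms to four simple zeros of equal sign.
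\end{ex}

\section{Zeros which do not split}
We finish part (1) of the Theorem. The idea is to exhibit a family too large to consist of limits of generic objects, as Iarrobino \cite{Ia} did for fat points and Mumford \cite{Mu} for curves.

Take $n=4$, let $E$ be the sum of two copies of $\C^4$ with quadratic form $X_1X_2+X_3X_4$, and put
$$
s^0=\big(x_1^6,\,x_2^6,\,x_1^3x_2^3,\,-x_1^3x_2^3\big)\oplus\big(x_3^6,\,x_4^6,\,x_3^3x_4^3,\,-x_3^3x_4^3\big).
$$
Each summand has $h^+=h^-=9$ by Lemma \ref{red}. By the K\"unneth formula $s^0$ has $h^++h^-=18^2=324$. We will see that nearby isotropic sections have at most $324$ simple zeros, but that an open set of them have zero schemes of length at least $357$.

\subsection{A space of sections}
Let $A$ be the Banach algebra of series $\sum c_\alpha x^\alpha$ with $\sum|c_\alpha|<\infty$. Its characters are the evaluations at points of the closed unit polydisc. For $s\in E\otimes A$ let $Z(s)$ be its zero scheme in this polydisc, and $I_s\subset A$ the ideal of its components.

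Then $A=I_{s^0}\oplus K$, where $K$ is spanned by the $27^2=729$ monomials outside $I_{s^0}$. Let $\Pi\colon A\to I_{s^0}$ be the projection.

\begin{lem}\label{basic}
The following hold for $s\in E\otimes A$ close to $s^0$.
\begin{itemize}
\item[(a)] $\Pi\circ q(s,\cdot)\colon E\otimes A\to I_{s^0}$ has a bounded right inverse depending holomorphically on $s$. In particular $A=I_s+K$.
\item[(b)] $Z(s)$ is finite and lies in the open polydisc, and $A/I_s^k\cong\bigoplus_{p\in Z(s)}\cO_p/I_s^k\cO_p$ for all $k$.
\item[(c)] If $s$ is isotropic then $h(s):=\sum_{p\in Z(s)}(h_p^++h_p^-)\le324$.
\end{itemize}
\end{lem}

\begin{proof}
(a) For $s^0$, dividing each monomial by a generator gives a bounded right inverse $\rho$. For nearby $s$ use $\rho\circ(\Pi\circ q(s,\cdot)\circ\rho)^{-1}$.

(b) The zeros are near the origin, and $A/I_s^k$ is finite dimensional by (a). The roots of the minimal polynomial $P_i$ of $x_i$ on $A/I_s^k$ are the $i$th coordinates of the zeros. Division with remainder by $x_i-c$ is possible in $A$ when $|c|<1$. Hence
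$$
A/(P_1,\dots,P_4)\cong\C[x]/(P_1,\dots,P_4)\cong\bigoplus\nolimits_p\cO_p/(P_1,\dots,P_4).
$$
Now divide by $I_s^k$.

(c) Let $f_1,\dots,f_4$ be the components of $s$ which are close to $x_1^6,\dots,x_4^6$. The arguments for (a) and (b) apply to $f$, which has $6^4$ zeros counted with multiplicity. So the monomials with all exponents below $6$ form a basis of $A/(f)$, and reduction to this basis is continuous in $s$. Thus $M\otimes A/(f)$ is a continuous family of complexes on a fixed finite dimensional space, and the dimension of its cohomology is upper semicontinuous.

At each zero of $f$, this complex is quasi-isomorphic to the tensor product of $M\otimes\cO_p$ with the Koszul complex of $f$. Each $f_i$ is null-homotopic on $M\otimes\cO_p$, through Clifford multiplication by a constant vector. So the four successive mapping cones split, and the total dimension of the cohomology is $16\,h(s)$.
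\end{proof}

\subsection{Counting dimensions}
Work in a small neighbourhood of $s^0$. By Lemma \ref{basic}(a),
$$
\cN=\{s\colon q(s,s)\in K\}
$$
is a complex Banach manifold. The isotropic sections form the zero set $\cM$ of $\phi\colon\cN\to K$, $\phi(s)=q(s,s)$. The image of $d\phi_s$ is $I_s\cap K$, so by (a) and (b),
\begin{equation}\label{rk}
\rk d\phi_s=729-\length Z(s).
\end{equation}

\begin{prop}\label{big}
There is a nonempty open subset $\cU\subset\cM$ on which $\length Z(s)\ge357$.
\end{prop}

\begin{proof}
Subscripts will denote truncation by degree. Define $V$ by the exact sequence
$$
0\longrightarrow V\longrightarrow E\otimes A_{<6}\xrightarrow{\ q(s^0,\,\cdot\,)\ }A_{<12}\longrightarrow K_{<12}\longrightarrow0.
$$
Choose a linear projection $\pi\colon E\otimes A_{<6}\to V$ and set
$$
\psi\colon\cN\longrightarrow V\oplus K_{\ge12},\qquad\psi(s)=\big(\pi(s_{<6}),\ q(s,s)_{\ge12}\big).
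$$
Then $\psi(s^0)=0$, and the target has dimension
$$
729+8\binom94-\binom{15}4\ =\ 729-357.
$$

We claim $\psi^{-1}(0)\subset\cM$ near $s^0$. Suppose $\psi(s)=0$ and write $s=u+s^0+w$ with $u=s_{<6}$. The terms of degree below $12$ in $\Pi\,q(s,s)=0$ give
$$
2q(s^0,u)=-\Pi\,q(u,u+2w)_{<12}.
$$
Since $q(s^0,\cdot)$ is injective on the finite dimensional space $\ker\pi$, we get $\|u\|\le\mathrm{const}\cdot\|u\|\,\|s-s^0\|$. So $u=0$, and $q(s,s)=q(s,s)_{\ge12}=0$ as claimed.

Lemma \ref{banach} in the Appendix now gives a nonempty open subset of $\cM$ on which $\rk d\phi\le729-357$. We conclude by \eqref{rk}.
\end{proof}

\subsection{Passing to germs}
A deformation of a germ need not converge on the polydisc. The next lemma replaces it by one that does.

\begin{lem}\label{glue}
Let $s\in\cM$, and choose a deformation of the germ of $s$ at each of its zeros. Then there is a holomorphic arc $s'_t\in\cM$ with $s'_0=s$ such that $Z(s'_t)$ is the union of the zero schemes of these deformations.
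\end{lem}

\begin{proof}
Let $S=\bigoplus_{p\in Z(s)}\cO_p\{t\}$, and collect the deformations into $s_t\in E\otimes S$. By Lemma \ref{basic} and the preparation theorem, $K$ generates $S/(s_t)$ over $\C\{t\}$. So
$$
(s_t-s)/t=e+Ws_t\quad\text{with }e\in E\otimes K\{t\},\ \ W\in\End E\otimes S.
$$
Put $\wt s=s+te$. This lies in $E\otimes A\{t\}$, where $A\{t\}$ is the ring of convergent series with coefficients in $A$. Over $S$ it equals $(1-tW)s_t$, so it has the required zero scheme. It remains to make it isotropic.

Let $J\subset A\{t\}$ be the ideal of $\wt s$, and write $q(\wt s,\wt s)=tF$. In $S$ we have
$$
F=-2q(s_t,Ws_t)+t\,q(Ws_t,Ws_t)\ \in\ J^2S.
$$
Since $I_s^{k+1}\subset J^2+(t^k)$, Lemma \ref{basic}(b) identifies $A\{t\}/(J^2,t^k)$ with $S/(J^2,t^k)$. So $F\in J^2+(t^k)$ for all $k$. By Lemma \ref{basic}(a), $A\{t\}/J$ is finite over $\C\{t\}$. So is $A\{t\}/J^2$, because $J$ is finitely generated. Krull's intersection theorem gives $F\in J^2$.

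Therefore $F=q(\wt s,B\wt s)$ for some $q$-symmetric $B\in\End E\otimes A\{t\}$. Use the binomial series to define
$$
s'_t=(1-tB)^{1/2}\,\wt s.
$$
This has the same zero scheme as $\wt s$, and $q(s'_t,s'_t)=q(\wt s,(1-tB)\wt s)=0$.
\end{proof}

Among the $s\in\cU$ with $\length Z(s)$ minimal, choose one with the most distinct zeros. Since $\length Z(s)\ge357>324\ge h(s)$, it has a zero $p$ which is not simple.

Take any deformation of the germ at $p$, and the constant deformation at the other zeros. The arc of Lemma \ref{glue} stays in $\cU$ for small $t$. The length near $p$ cannot increase by semicontinuity, and cannot decrease by minimality. Then $p$ cannot split, by maximality of the number of zeros. So the germ of $s$ at $p$ proves part (1) for $n=4$.

\subsection{Stabilisation}\label{stab}
Replace $s$ by $(s,y,0)\colon\C^n\times\C_y\to E\oplus\C^2$, with quadratic form $q+ab$. This preserves $Z(s)$ and $h^\pm$. Given a deformation $(s_t,a_t,b_t)$, use $a_t$ as a coordinate in place of $y$. The identity $q(s_t,s_t)+a_tb_t=0$ shows that $s_t|_{a_t=0}$ is a deformation of $s$. Its derivative with respect to $a_t$ shows that $b_t\in(s_t,a_t)$. So the two deformations have the same zero scheme, and part (1) follows for all $n\ge4$.

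\section{Index larger than length}\label{ex8}
Finally we construct the examples in part (3). We start from a curve of $16$ lines in $\C^8$, the cone over a self-associated set of points. The general such cone is not smoothable \cite[Theorem 4.7]{St}, which suggests looking here. We do not use that result.

\subsection*{The curve}
Index the coordinates $x_a$ on $\C^8$ by $a\in G=(\Z/2)^3$. Let $p_1,\dots,p_{16}$ be the eight coordinate vectors and the eight vectors $(\chi(a))_a$, for $\chi$ a character of $G$. Let $C$ be the union of the lines they span.

Every quadric $F$ satisfies
\begin{equation}\label{rel}
\sum\nolimits_jc_jF(p_j)=0,
\end{equation}
where $c_j=-8$ for coordinate vectors and $c_j=1$ for characters. The squarefree monomials $x_ax_b$ and $x_ax_bx_c$ vanish on the coordinate vectors and take the values $\chi(a+b)$ and $\chi(a+b+c)$ on the others. Together with the pure powers, they show that $C$ has Hilbert series
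$$
H_C(z)=1+8z+15z^2+16z^3+16z^4+\cdots.
$$
So $\delta(C)=15+8+1=24$.

\begin{lem}\label{cubic}
No nonzero cubic is singular at every $p_j$.
\end{lem}

\begin{proof}
A cubic singular at the coordinate vectors involves only squarefree monomials. The substitutions $x_a\mapsto\chi(a)x_a$ preserve $C$, so we may assume its monomials $x_ax_bx_c$ all have the same sum $a+b+c$. Translating the indices also preserves $C$, so we may assume this sum is $0$. The monomials then correspond to the seven lines of the Fano plane. Singularity at $(1,\dots,1)$ says that the coefficients lie in the kernel of its incidence matrix, which is invertible.
\end{proof}

\subsection*{The section}
The quadrics $x_ax_b-x_cx_d$ with $a+b=c+d\ne0$ cut out the $16$ reduced points $[p_j]\in\PP^7$. Indeed, a solution with two nonzero coordinates has all coordinates nonzero. On that torus, with $x_0=1$, the equations give $x_ax_b=x_{a+b}$ for $a\ne b$, and hence $x_a^2=1$. At the $a$th coordinate point their differentials include $dx_b$ for each $b\ne a$.

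So eight general combinations $\sigma_1,\dots,\sigma_8$ of these quadrics cut out $C$ away from the origin. The first seven form a regular sequence whose zero scheme agrees with $C$ near $C\take0$.

Parametrise the $j$th line by $u\,p_j$, and let $\eta=c_j\,du/u^3$ on it. By \eqref{rel} the residues of $F\eta$ sum to zero for all $F\in\cO_C$, so $\eta\in\omega_C$. By \eqref{omega} it comes from a homogeneous syzygy $\tau$ of $\sigma$. Comparing weights in \eqref{eta} shows that $\tau$ is quartic. As $\eta$ has no zeros on $C\take0$, the isotropic section $s=(\sigma,\tau)$ has an isolated zero, and the splitting is general for it.

\subsection*{The index}
By \eqref{GH3}, $h^-=48-3\cdot16=0$. So the Koszul homology $H_1$ of $\sigma$ is free over $\cO_C$ on one generator of degree $6$, and $R/(\sigma)$ has Hilbert series
\begin{equation}\label{hilb}
(1+z)^8+z^6H_C(z).
\end{equation}
Subtracting $H_C(z)$ and letting $z\to1$ gives
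$$
\se=h^+=256-6\cdot16=160.
$$

\subsection*{The length}
Let $R_1$ be the space of linear forms, and let $D$ be the kernel of
\begin{equation}\label{mult}
R_1^{\oplus8}\longrightarrow\big(R/(\sigma)\big)_5,\qquad\dot\sigma\longmapsto\sum\dot\sigma_i\tau_i.
\end{equation}

\begin{lem}
$\dim D\le8$.
\end{lem}

\begin{proof}
Any $\dot\sigma\in D$ extends to $\dot s=(\dot\sigma,\dot\tau)$ orthogonal to $s$. Along $C\take0$ it lies in $\ker\tau=\operatorname{im}d\sigma$. So there are unique $v_j\in\C^8/\C p_j$ with $d\sigma(v_j)=\dot\sigma$ on the $j$th line. The tuple $v=(v_j)$ lies in a space of dimension $112$ and determines $\dot\sigma$.

Let $F\in I_C$. By Lemma \ref{red} and \eqref{HH} there is an even cycle $m=F+\alpha+\cdots$, with $\alpha$ in $\bigwedge^2$. Differentiating $F\tau+\sigma\ip\alpha=0$ along $v$ gives
$$
dF(v)\,\tau+\dot\sigma\ip\alpha=0\quad\text{on }C\take0.
$$
Since $s$ and $\dot s$ anticommute and $\cH^-=0$, we have $\dot s\cdot m=s\cdot m'$ for some even $m'=F'+\cdots$. The $\bigwedge^1$ component of this equation restricts to $\dot\sigma\ip\alpha=F'\tau$ on $C$. So $dF(v)$ is the restriction of $-F'\in R$.

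If $F$ is a cubic then $dF(v)$ is therefore the restriction of a quadric, and \eqref{rel} gives
$$
\sum\nolimits_jc_j\,dF_{p_j}(v_j)=0.
$$
There are $120-16=104$ independent cubics in $I_C$. By Lemma \ref{cubic} they impose independent conditions on $v$. Thus $\dim D\le112-104$.
\end{proof}

The source of \eqref{mult} has dimension $64$, and by \eqref{hilb} its target has dimension $56$. So it is onto and $\dim D=8$.

Suppose $\sum\gamma_i\tau_i\in(\sigma)$ for a nonzero constant vector $\gamma$. Then $D=R_1\cdot\gamma$. But differentiating $\sum\sigma_i\tau_i=0$ shows that $D$ contains every $\partial\sigma/\partial x_a$. So $d\sigma$ would have rank at most $1$, whereas it has rank $7$ on $C\take0$. Hence the $\tau_i$ are independent modulo $(\sigma)$, and \eqref{hilb} gives
$$
\length Z(s)=1+8+28+56+(70-8)=155.
$$

Section \ref{stab} gives the same numbers for all $n\ge8$. By the K\"unneth formula, the direct sum of $k$ copies over $\C^{8k}$ has index $160^k$ and length $155^k$. This completes the proof of the Theorem.

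\section{Applications to virtual cycles}
Let $Z$ be an oriented $(-2)$-shifted symplectic derived scheme of finite type whose actual and virtual dimensions are both zero. A point with $n$-dimensional Zariski tangent space has a minimal Darboux chart \cite{BBJ}, given by an isotropic section of rank $2n$ in $n$ variables. It contributes $\se$ to the virtual cycle.

If all the tangent spaces have dimension at most $3$, then part (3) of the Theorem, after stabilising any charts with $n\le1$, gives
$$
\big|\deg[Z]^{\mathrm{vir}}\big|\ \le\ \length Z.
$$
The derived zero loci of the sections in Section \ref{ex8} show that some such hypothesis is needed. We do not know if they occur in moduli of sheaves on Calabi--Yau 4-folds.

\appendix
\section{Analytic sets in Banach spaces}
The following belongs to the dimension theory of analytic sets defined by finitely many equations \cite{Ra}. We include a proof of the form we use.

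\begin{lem}\label{banach}
Let $\phi$ and $\psi$ be holomorphic maps from a neighbourhood of $0$ in a complex Banach space to $\C^l$ and $\C^c$, with $0\in\psi^{-1}(0)\subset\phi^{-1}(0)$. Then $\rk d\phi\le c$ on some nonempty open subset of $\phi^{-1}(0)$.
\end{lem}

\begin{proof}
Consider finite dimensional subspaces $L$ on which $0$ is an isolated zero of $\phi$. It is then an isolated zero of $\psi|_L$, so $\dim L\le c$. Fix such an $L$ of maximal dimension $k$, and a closed complement $L'$. Choose $k$ linear combinations $g=(g_1,\dots,g_k)$ of the components of $\phi$ which have an isolated zero on $L$.

Take small balls $U\subset L$ and $U'\subset L'$ about $0$ such that $g$ has no zeros on $U'\times\partial U$. For $v\in U'$ the number of zeros of $g(v,\cdot)$ in $U$, with multiplicity, is finite and constant.

For $v\ne0$, the part of $\phi^{-1}(0)\cap(U'\times U)$ over the disc $\C v\cap U'$ is finite over that disc. It has positive dimension by maximality of $k$, so it surjects onto the disc. Thus for every $v\in U'$, some zero of $g(v,\cdot)$ is a zero of $\phi(v,\cdot)$.

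Choose $v_0\in U'$ at which $g(v_0,\cdot)$ has the most distinct zeros. These cannot split, so over a small ball about $v_0$ the set $g^{-1}(0)$ is a finite disjoint union of graphs of continuous maps $\gamma_j$. Over each complex line the graphs are analytic, so the $\gamma_j$ are holomorphic. The zero sets of the maps $v\mapsto\phi(v,\gamma_j(v))$ cover the ball, so one of these maps vanishes identically. The corresponding graph is open in $g^{-1}(0)$, hence in $\phi^{-1}(0)$. It is a submanifold of codimension $k$ on which $\phi$ vanishes, so $\rk d\phi\le k\le c$ along it.
\end{proof}

\begin{thebibliography}{KORT}
\bibitem[BJ]{BJ} D. Borisov and D. Joyce, \emph{Virtual fundamental classes for moduli spaces of sheaves on Calabi--Yau four-folds}, Geom. Topol. \textbf{21} (2017), 3231--3311.
\bibitem[BBJ]{BBJ} C. Brav, V. Bussi and D. Joyce, \emph{A Darboux theorem for derived schemes with shifted symplectic structure}, J. Amer. Math. Soc. \textbf{32} (2019), 399--443.
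\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.
\bibitem[EG]{EG} D. Edidin and W. Graham, \emph{Characteristic classes and quadric bundles}, Duke Math. J. \textbf{78} (1995), 277--299.
\bibitem[Ia]{Ia} A. Iarrobino, \emph{Reducibility of the families of $0$-dimensional schemes on a variety}, Invent. Math. \textbf{15} (1972), 72--77.
\bibitem[KORT]{KORT} M. Kool, J. Oh, J. V. Rennemo and R. P. Thomas, \emph{A Hopf index for isotropic sections of orthogonal bundles}, arXiv:2502.13050.
\bibitem[Mu]{Mu} D. Mumford, \emph{Pathologies IV}, Amer. J. Math. \textbf{97} (1975), 847--849.
\bibitem[OT]{OT} J. Oh and R. P. Thomas, \emph{Counting sheaves on Calabi--Yau 4-folds, I}, Duke Math. J. \textbf{172} (2023), 1333--1409.
\bibitem[PS]{PS} C. Peskine and L. Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques. I}, Invent. Math. \textbf{26} (1974), 271--302.
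\bibitem[Ra]{Ra} J.-P. Ramis, \emph{Sous-ensembles analytiques d'une vari\'et\'e banachique complexe}, Springer, 1970.
\bibitem[Sch]{Sch} M. Schaps, \emph{Deformations of Cohen--Macaulay schemes of codimension 2 and non-singular deformations of space curves}, Amer. J. Math. \textbf{99} (1977), 669--685.
\bibitem[St]{St} J. Stevens, \emph{Non-smoothable curve singularities}, arXiv:2504.00854.
\bibitem[vSW]{vSW} D. van Straten and T. Warmt, \emph{Gorenstein-duality for one-dimensional almost complete intersections, with an application to non-isolated real singularities}, arXiv:1104.3070.
\end{thebibliography}

\end{document}
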